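\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
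\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Spaces of Multiscaled Lines of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robotis showed that the space $\cA_n$ of multiscaled lines with collision, which compactifies configurations of points on $(\bP^1,dz)$, is an augmented wonderful variety and resolves the space of scaled curves. We extend both statements from $dz$ to $k$-differentials with zeros and poles of arbitrary orders. For every signature and collision pattern we define a smooth proper moduli stack over $\bZ$, express it as an iterated weighted blowup with smooth centers, and compute its integral Chow ring. For polynomial differentials the centers are the same linear subspaces as for $\cA_n$. We deduce that every stack of genus zero multi-scale differentials is obtained from $\overline M_{0,n+1}$ by weighted blowups of codimension two strata, and we show that the analogous statement fails in genus one.
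\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compactified configuration space becomes much easier to work with once it is written as a sequence of blowups of a simple variety along smooth centers. The model for such results is Kapranov's construction of $\overline M_{0,n+1}$ from $\bP^{n-2}$ \cite{Kap}. A recent instance concerns $n$ points of $\bA^1$ up to translation, or equivalently $n$ points on a line equipped with the differential $dz$. Halpern-Leistner and Robotis compactify this space by the variety $\cA_n$ of \emph{multiscaled lines with collision} \cite{HLR,Rob}. Its boundary parametrizes trees of lines, arranged in levels, with a differential on each component.

Robotis proved two main results about $\cA_n$ over $\bC$ \cite[Thm.~4.7 and \S5]{Rob}. First, it is isomorphic to the augmented wonderful variety $W_n$ of \cite{BHMPW}. This is the iterated blowup of $\bP^{n-1}$ along the subspaces
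\begin{equation}\label{E:Hrho}
H_\rho=\{t=0\}\cap\{p_i=p_j\text{ whenever } i,j\text{ lie in one block of }\rho\},
\end{equation}
where $\rho$ runs over the partitions of $\{1,\dots,n\}$ with at least two blocks. Second, forgetting the levels gives Zahariuc's small resolution \cite{Zah} of the space $\overline P_n$ of scaled curves.

In the present work we replace $dz$ by an arbitrary differential on the line. Fix an integer $k\ge0$ and a \emph{signature} $\mu=(m_1,\dots,m_n)\in\bZ^n$, and consider
\begin{equation}\label{E:omega}
\omega=t^{-1}\prod_{i=1}^n(z-p_i)^{m_i}\,(dz)^k
\end{equation}
up to affine changes of $z$. For a set $S$ of at least two indices put $\kappa_S=k+\sum_{i\in S}m_i$. If $k\geq1$, the inequality $\kappa_S>0$ says that merging the points of $S$ produces a cone point of positive angle. A \emph{collision pattern} is a family $\cK$ of sets with $\kappa_S>0$ that is closed under passing to subsets with at least two elements. We allow the points of $S$ to coincide exactly when $S\in\cK$. We call $\mu$ \emph{positive} if all $\kappa_S$ are positive, as happens for polynomial differentials. In that case all collisions may be allowed.

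In \S3 we define a stack $\cA(\mu,\cK)$ of multiscaled lines which compactifies the space of such differentials. For $k=1$, $\mu=0$ and all collisions allowed, it is $\cA_n$. It has a distinguished boundary divisor $\cB(\mu)$, which for $k=1$ is the smooth stack of projectivized genus zero multi-scale differentials of \cite{BCGGM,CGHMS}. Devkota, Robotis and Zahariuc proved that $\cB(0)$ is a wonderful variety \cite{DRZ}. They anticipated a stacky refinement for other signatures and left it for future work. This suggests the following question.

\begin{quest}
For which signatures do the blowup description of $\cA_n$ and its role as a resolution of singularities persist?
\end{quest}

They persist for all signatures, provided that one uses stack-theoretic weighted blowups. For positive signatures only the weights change.

\begin{thm*}[\ref{T:positive}]
Let $\mu$ be positive and allow all collisions. Then the stack of multiscaled lines is isomorphic, over $\bZ$, to the iterated weighted blowup of the weighted projective stack $\bP(1,\dots,1,k+\sum_i m_i)$ along the strict transforms of the $H_\rho$, in order of increasing dimension. The weight of $t$ is $d_\rho=\lcm_B\kappa_B$, where $B$ runs over the nonsingleton blocks of $\rho$. The weight of $p_j-p_i$ for $i,j\in B$ is $d_\rho/\kappa_B$.
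\end{thm*}

When the $\kappa_S$ have mixed signs, strict transforms of linear subspaces no longer suffice in general (Remark \ref{R:nonlinear}). There is nevertheless an explicit sequence of smooth centers.

\begin{thm*}[\ref{T:general}, \ref{T:multiscale}]
For all $k$, $\mu$ and $\cK$, the stack $\cA(\mu,\cK)$ is obtained by weighted blowups with smooth centers from a weighted projective stack or from a $\bP^1$-bundle over $\bP^{n-2}$. The stack $\cB(\mu)$ is obtained from $\overline M_{0,n+1}$ by weighted blowups of smooth boundary strata of codimension two.
\end{thm*}

We give generators and relations for the integral Chow rings of all these stacks in Theorem \ref{T:chow}. The restriction to genus zero is essential: by Proposition \ref{P:genusone}, the multi-scale space of signature $(1,4,-5)$ does not embed over $\overline\cM_{1,3}$ in any iterated weighted blowup along boundary strata.

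Finally, there is a stack $\overline\cP(\mu,\cK)$ of scaled lines generalizing $\overline P_n$. There is also a variant $\cA^c(\mu,\cK)$ of $\cA(\mu,\cK)$ in which levels are compared only within connected subcurves. It has the same kind of blowup description, and the two stacks coincide in the setting of the first theorem.

\begin{thm*}[\ref{T:resolution}]
For all $k$, $\mu$ and $\cK$, forgetting the levels defines proper birational morphisms from the smooth stacks $\cA(\mu,\cK)$ and $\cA^c(\mu,\cK)$ to $\overline\cP(\mu,\cK)$. The second is always small, in the sense that it contracts no divisor.
\end{thm*}

The proofs realize the moduli stacks, and all intermediate blowups, as open substacks of explicit torus quotients. A weighted blowup changes the list of strata of such an open substack by a simple rule (Lemma \ref{L:blowup}). To handle mixed signs, we create one component of the curve at a time and move it through the existing levels. Each level that it passes costs one blowup.

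\subsection*{Connections to earlier work}
Besides \cite{Rob,DRZ,Zah}, the closest result is \cite[Thm.~1.2]{CGHMS}. It describes the coarse space of $\cB(\mu)$ as the normalized blowup of $\overline M_{0,n+1}$ in one explicit ideal sheaf, rather than through smooth centers. The subdivision of tropical moduli by levels appears there and in \cite{CMR,MW}. Devkota \cite{Dev} proved that boundary divisors generate the rational Chow ring of $\cB(\mu)$, and the integral one when $\cB(\mu)$ is a smooth variety. Chow rings of logarithmic blowups of $\overline M_{0,n}$ are described in \cite{PRSS}. What Theorem \ref{T:chow} adds is an integral presentation for the stacks, with collisions allowed. Weighted blowups are used in a similar spirit for logarithmic Hilbert schemes in \cite{AS}, and weighted building sets of smooth manifolds are studied in \cite{GD}.

\subsection*{Notation}
We work over $\bZ$ unless stated otherwise, and $n\ge2$. We write $[n]=\{1,\dots,n\}$, let $\cS$ be the set of subsets of $[n]$ with at least two elements, and put $\cS^-=\cS\setminus\{[n]\}$. As in \cite{Rob}, $L_n$ is the set of partitions of $[n]$, with $\rho\le\pi$ if $\pi$ refines $\rho$. Its extreme elements are $\bot$ and $\top$, and $L_n^-=L_n\setminus\{\bot\}$. For us $B(\pi)$ is the set of blocks of $\pi$ \emph{with at least two elements}. The data $k$, $\mu$ and $\cK\subset\cS$ are fixed throughout.

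\section{Preliminaries on discrete structures}

\subsection{Trees and partitions}

\begin{defn}
A \emph{tree} is a set $T\subset\cS^-$ any two of whose members are nested or disjoint. Its vertex set is $V(T)=T\cup\{[n]\}$. Each $S\in T$ is joined by an edge, also called $S$, to its \emph{parent} $S^+$, the smallest vertex strictly containing it. This edge is \emph{horizontal} if $\kappa_S=0$. For $A\in\cS$, we write $\overline A$ for the smallest vertex containing $A$. We say that $T$ \emph{splits} $A$ if some $S\in T$ meets $A$ without containing it.
\end{defn}

A \emph{basis} is a spanning tree of the complete graph on $[n]$. It is \emph{adapted} to a family of subsets if it induces a connected graph on each of them. Suppose that $T$ splits no block of $\pi$. Working upward from the smallest sets, one sees that any forest whose edges lie in blocks of $\pi$ extends to a basis adapted to $T\cup B(\pi)$.

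\subsection{Layers}
Let $\Theta$ be the set of $\theta=(l,h)\in\bR_{\ge0}^{\cS^-}\times\bR$ such that $T(\theta)=\{S:l_S>0\}$ is a tree. Let $\Theta_T\cong\bR^T_{\ge0}\times\bR$ be the subset where $T(\theta)\subset T$. We denote the unit vectors by $e_S$ and $e_0=(0,1)$. For $A\in\cS$ put
\[
v_\theta(A)=\sum_{A\subset S\in\cS^-}l_S,\qquad \beta_\theta(A)=h-\sum_{A\subset S\in\cS^-}\kappa_Sl_S .
\]
In a degenerating family, $l_S$ is the thickness of a node, and the \emph{height} $\beta_\theta(A)=\beta_\theta(\overline A)$ is the order of growth of the differential on the component $\overline A$.

\begin{defn}
A \emph{layer} is a primitive integral vector $\gamma\in\Theta$ such that $T(\gamma)$ has no horizontal edge and $\beta_\gamma=\pm d_\gamma\mathbf 1_{J_\gamma}$ for some $d_\gamma>0$ and some nonempty $J_\gamma\subset\cS$. It is \emph{positive} or \emph{negative} according to the sign. It is \emph{connected} if $J_\gamma\cap V(T)$ spans a connected subgraph for one, and hence every, tree $T\supset T(\gamma)$.
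\end{defn}

Every edge $S$ of $T(\gamma)$ has exactly one end in $J_\gamma$. Hence $l_S(\gamma)=d_\gamma/|\kappa_S|$ and $d_\gamma=\lcm\{|\kappa_S|:S\in T(\gamma)\}$. The vectors $\pm e_0$ are layers, and so is $e_S$ if $\kappa_S\ne0$.

We treat two versions of the next definition in parallel. All statements apply to both unless one is specified.

\begin{defn}
In the \emph{level version}, a \emph{ray} is a layer or a vector $e_S$ with $\kappa_S=0$. Two rays $\gamma,\nu$ are \emph{compatible} if $T(\gamma)\cup T(\nu)$ is a tree and, when both are layers,
\begin{enumerate}
\item $J_\gamma$ and $J_\nu$ are disjoint if the signs differ; and
\item $J_\gamma$ and $J_\nu$ are nested if the signs agree.
\end{enumerate}
In the \emph{connected version} we discard the disconnected layers and replace ``nested'' in (2) by ``nested or disjoint.'' A \emph{cone} is a set of pairwise compatible rays.
\end{defn}

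The connected version is modeled on the decomposition of $P$-partitions into connected order ideals \cite{FR}.

\begin{lem}\label{L:fan}
Every $\theta\in\Theta$ is in a unique way a linear combination, with positive coefficients, of the elements of a cone. Thus the cones form a simplicial fan which subdivides each $\Theta_T$.
\end{lem}

\begin{proof}
Only rays in $\Theta_T$, for $T=T(\theta)$, can occur. A point of $\Theta_T$ amounts to the lengths of the horizontal edges together with a function $\beta$ on $V(T)$ such that $\beta(S^+)-\beta(S)\in\kappa_S\bR_{\ge0}$ for all $S\in T$. For $s>0$, the functions $\mathbf 1_{\{\beta>s\}}$ and $-\mathbf 1_{\{\beta<-s\}}$ satisfy the same condition. This remains true when these sets are replaced by their connected components. Existence therefore follows from
\[
\beta=\int_0^\infty\bigl(\mathbf 1_{\{\beta>s\}}-\mathbf 1_{\{\beta<-s\}}\bigr)\,ds .
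\]

For uniqueness, consider any such combination. The two signs have disjoint supports, so we treat the positive layers. In the level version the largest one is $\{\beta>0\}$. In the connected version, two disjoint positive layers are not joined by an edge, since a positive layer containing just one end of an edge contains the higher end. So the maximal positive layers are the components of $\{\beta>0\}$. In either case a maximal layer is not covered by smaller ones, so its coefficient is determined by the minimum of $\beta$ on it. Subtract and repeat.
\end{proof}

In the level version, a cone is thus a tree whose vertices are arranged in levels, compatibly with the signs of the $\kappa_S$, together with a distinguished and possibly empty level zero.

\subsection{Stable types}
For $\sigma\subset\Theta$ put $T(\sigma)=\bigcup_{\gamma\in\sigma}T(\gamma)$. If $\sigma$ is a cone, we call $A\in\cS$ \emph{positive} (resp.\ \emph{negative}) if $A\in J_\gamma$ for some positive (resp.\ negative) layer $\gamma\in\sigma$. No set is both.

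\begin{defn}\label{D:stable}
A \emph{type} is a pair $(\sigma,\pi)$, with $\sigma\subset\Theta$ finite and $\pi\in L_n$, such that $T(\sigma)$ is a tree which splits no block of $\pi$. It is \emph{stable} if $\sigma$ is a cone and
\begin{enumerate}
\item[(S1)] no vertex of $T(\sigma)$ that belongs to $\cK$ is negative; and
\item[(S2)] every $B\in B(\pi)$ belongs to $\cK$ and is not positive.
\end{enumerate}
Let $R$ be the set of rays $\gamma$ such that $\{\gamma\}$ satisfies (S1).
\end{defn}

\begin{lem}\label{L:open}
A cone satisfies \textup{(S1)} if and only if it is contained in $R$. Stability is preserved by shrinking $\sigma$ and refining $\pi$.
\end{lem}

\begin{proof}
Condition (S1) passes to subsets of $\sigma$. Suppose that $S\in\cK$ is a negative vertex, and take the height function $\beta$ of an interior point of $\sigma$. The set $\{\beta\le\beta(S)\}$, or its component through $S$, is a layer of $\sigma$. If $S\ne[n]$ it omits $S^+$, because $\kappa_S>0$. So $S$ is a negative vertex of the tree of this layer, and the layer is not in $R$. For (S2), note that $\beta_\gamma(B')=\beta_\gamma(B)$ whenever $B'\subset B$ and $T(\gamma)$ does not split $B$.
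\end{proof}

\subsection{Adding a leaf}\label{SS:leaf}
Order $\cS$ by weakly decreasing cardinality. Let $\cF$ be a nonempty initial segment, $S$ the next set, and $\cF'=\cF\cup\{S\}$. Put $R_\cF=\{\gamma\in R:T(\gamma)\subset\cF\}$. For a tree $T\subset\cF$, the set $T\cup\{S\}$ is a tree exactly when $T$ does not split $S$, and then $S$ is a leaf of it.

\begin{const}\label{C:list}
We define an ordered list $G_S$, which is empty if $\kappa_S=0$. Otherwise let $\epsilon$ be the sign of $\kappa_S$. Among the layers $\gamma\in R_\cF$ whose tree does not split $S$, list
\begin{enumerate}
\item first those of sign $\epsilon$ with $S\in J_\gamma$, by increasing $|J_\gamma|$;
\item then, only in the level version and only if $S\notin\cK$, those of sign $-\epsilon$ with $S\notin J_\gamma$, by decreasing $|J_\gamma|$.
\end{enumerate}
Ties are broken arbitrarily. For $\gamma\in G_S$ put
\begin{equation}\label{E:weights}
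\gamma^S=a\,e_S+b\,\gamma,\qquad\text{where}\quad a|\kappa_S|=b\,d_\gamma=\lcm(|\kappa_S|,d_\gamma).
\end{equation}
This is the layer obtained from $\gamma$ by removing the new vertex $S$ in case (1), and by adding it in case (2).
\end{const}

Let $\sigma\subset R_\cF$ be a cone whose tree does not split $S$. Let $\gamma_1,\dots,\gamma_r$ be the elements of $\sigma\cap G_S$ in order, and put
\[
\sigma_j=(\sigma\setminus\{\gamma_1,\dots,\gamma_j\})\cup\{\gamma_1^S,\dots,\gamma_j^S\}\qquad(0\le j\le r).
\]

\begin{lem}\label{L:leaf}
As $\sigma$ varies, the cones in $R_{\cF'}$ that are not contained in $R_\cF$ are exactly
\begin{equation}\label{E:newcones}
\sigma_j\cup\{\gamma_j\}\ \text{ and }\ \sigma_j\quad(1\le j\le r),\qquad\text{and}\qquad \sigma_r\cup\{e_S\}\ \text{ if }S\notin\cK .
\end{equation}
A set not contained in $S$ has the same sign for these cones as for $\sigma$. If $S\in\cK$, then $S$ is positive for $\sigma$ exactly when $r\geq1$, and $\sigma_r$ is then the only cone in \eqref{E:newcones} for which $S$ is not positive.
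\end{lem}

\begin{proof}
A point of $\Theta$ supported in $\cF'$ with $l_S>0$ is uniquely of the form $\theta+se_S$, where $s>0$ and $T(\theta)\subset\cF$ does not split $S$. Let $\sigma$ be the cone of $\theta$. The heights of the sets not contained in $S$ do not depend on $s$. Hence (S1) says that $\sigma\subset R_\cF$ and, if $S\in\cK$, that $\beta(S)\ge0$. If $\kappa_S=0$, the cone of $\theta+se_S$ is $\sigma\cup\{e_S\}$.

Otherwise $S$ starts at the height of its parent, and $\epsilon\beta(S)$ decreases to $-\infty$ as $s$ grows. We read off the cone from the proof of Lemma \ref{L:fan}. The vertex $S$ first leaves the layers of sign $\epsilon$ that contain its parent, smallest first. It remains in all layers of sign $-\epsilon$ that contain its parent. In the level version it next enters the other layers of sign $-\epsilon$, largest first. In the connected version it cannot join them, since its parent is its only neighbor. Finally it forms a layer by itself, namely $e_S$.

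While $S$ is leaving or entering $\gamma_j$, both $\gamma_j$ and $\gamma_j^S$ occur and the cone is $\sigma_j\cup\{\gamma_j\}$. At the end of this interval of values of $s$, the cone is $\sigma_j$. If $S\in\cK$, then $\epsilon=+$, and the condition $\beta(S)\geq0$ stops the process as soon as $S$ lies in no positive layer.
\end{proof}

\section{Multiscaled lines of arbitrary signature}

\subsection{Coordinates}
The next construction is in the spirit of the quotient presentation of $\overline M_{0,n}$ in \cite{GM}.

\begin{const}\label{C:cox}
Let $Q$ be a finite set of integral vectors in $\Theta$, and take variables $x_\gamma$ for $\gamma\in Q$. Write $x^{v(A)}=\prod_\gamma x_\gamma^{v_\gamma(A)}$, and define $x^{l_S}$, $x^h$ and $x^{\beta(A)}$ likewise. Let $\Lambda_Q$ be the subring of $\bZ[p_1,\dots,p_n,x_\gamma^{\pm1}]$ generated by the $x_\gamma$ and the elements
\[
y_{ij}=(p_j-p_i)/x^{v(ij)},
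\]
where $ij$ abbreviates $\{i,j\}$. For $z\in\Spec\Lambda_Q$ put $\sigma(z)=\{\gamma:x_\gamma(z)=0\}$. Let $Z_Q$ be the open set where $T(\sigma(z))$ is a tree and $y_{ij}(z)\ne0$ for all pairs that it splits.

Let $\bT_Q$ be the torus whose character lattice has basis $\psi$ and $X_\gamma$ for $\gamma\in Q$. Let $c$ be a coordinate on $\bG_m$. Give $x_\gamma$ the weight $X_\gamma$, give $p_j-p_i$ the weight $\psi$, and give $c$ the weight $\sum_\gamma h(\gamma)X_\gamma-\kappa_{[n]}\psi$. Put
\[
\fX_Q=[(Z_Q\times\bG_m)/\bT_Q].
\]
For a type $(\sigma,\pi)$ with $\sigma\subset Q$, let $Z(\sigma,\pi)$ be the locus defined by $x_\gamma=0$ for $\gamma\in\sigma$ and $y_{ij}=0$ for $i,j$ in a common block of $\pi$. We write $D_\gamma=\{x_\gamma=0\}$.
\end{const}

\begin{lem}\label{L:coords}
\begin{enumerate}
\item Let $z\in Z_Q$ and let $F$ be a basis adapted to $T(\sigma(z))$. After the $x_\gamma$ with $\gamma\notin\sigma(z)$ are inverted, $\Lambda_Q$ agrees with the polynomial ring in the $x_\gamma$ and the $y_f$, $f\in F$.
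\item The relation $y_{ij}(z)=0$ defines a partition $\pi(z)$. We call $(\sigma(z),\pi(z))$ the type of $z$.
\item $Z(\sigma,\pi)$ is smooth over $\bZ$. It is cut out transversally by the $x_\gamma$, $\gamma\in\sigma$, and the $y_f$, for $f$ in any forest whose components are the blocks of $\pi$.
\item Over any field, the points of type $(\sigma,\pi)$ form a dense open subset of $Z(\sigma,\pi)$, isomorphic to the complement of a hyperplane arrangement. Its units are generated by constants and the $x_\gamma$ and $y_{ij}$ that do not vanish on it.
\end{enumerate}
\end{lem}

\begin{proof}
Summing over the oriented edges of the path from $i$ to $j$ in $F$ gives
\begin{equation}\label{E:path}
y_{ij}=\sum_f x^{v(f)-v(ij)}\,y_f .
\end{equation}
The path stays inside every member of $T(\sigma(z))$ containing $i$ and $j$. So the exponent of $x_\gamma$ is nonnegative for $\gamma\in\sigma(z)$, which proves (1). On a set which is not split, $v_\gamma(ij)$ is independent of $i,j$ for $\gamma\in\sigma(z)$. There the relation $y_{ij}+y_{jj'}=y_{ij'}$ holds up to unit coefficients, which gives (2). It also gives (3), because the forest extends to an adapted basis at each point of $Z(\sigma,\pi)$. Any further $x_\gamma$ or $y_{ij}$ that vanishes at such a point can be included in the coordinate system, and density follows.

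For the rest of (4), choose $F$ adapted to $T(\sigma)\cup B(\pi)$. Absorb the invertible $x_\gamma$ into the $y_{ij}$. On the locus $\sigma(z)=\sigma$, equation \eqref{E:path} becomes $y_{ij}=\sum y_f$, summed over the edges of the path with $\overline f=\overline{ij}$. If $i$ and $j$ lie in different blocks, then some edge of the path lies neither in a block nor in a child of $\overline{ij}$. So $y_{ij}$ is a nonzero linear form in the remaining coordinates $y_f$, and (4) follows.
\end{proof}

\subsection{Marked curves}
Let $\fM$ be the stack of nodal genus zero curves with sections $p_\infty,p_1,\dots,p_n$ in the smooth locus, subject to two conditions. Each $p_i$ is disjoint from $p_\infty$. On each geometric fiber, sending a node to the set of markings that it separates from $p_\infty$ gives an injection into $\cS^-$. The image is a tree $T(C)$, and the components $C_S$ are indexed by $V(T(C))$. The points $p_1,\dots,p_n$ may coincide. The open substack where they do not is $\overline M_{0,n+1}$.

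Put $E=\{e_S:S\in\cS^-\}$ and write $q_S$ for the variable of $e_S$ in $\Lambda_E$.

\begin{prop}\label{P:curves}
There is an isomorphism $[Z_E/\bT_E]\cong\fM$. Under it, $q_S$ is the equation of the divisor $\delta_S$ of curves with a node $S$, and $p_i=p_j$ exactly when $y_{ij}=0$.
\end{prop}

\begin{proof}
Where the $q_S$ are invertible, embed the line in $(\bP^1)^\cS$ by the coordinates $z_A=(z-p_{\min A})/q^{v(A)}$. Let $\cC\subset Z_E\times(\bP^1)^\cS$ be the closure, which is $\bT_E$-invariant.

Near a point where exactly the $q_S$ with $S\in T$ vanish, use the torus to set $q_S=1$ for $S\notin T$. Call the resulting chart $Z_T$. On it $z_A$ is a translate of $z_{\overline A}$, and the remaining coordinates satisfy
\begin{equation}\label{E:plumbing}
z_{S^+}-\zeta_S=q_Sz_S\quad(S\in T),\qquad\text{where}\quad \zeta_S=(p_{\min S}-p_{\min S^+})/q^{v(S^+)} .
\end{equation}
Fix a vertex $A$. At our point the values $\zeta_S$, for the children $S$ of $A$, are distinct. They also differ from $z_A(p_i)$ for each $i\in A$ lying in no child. Indeed, all these differences are $y_{ij}$ for split pairs. Hence the homogenized equations \eqref{E:plumbing} cut out, in this fiber, a nodal curve with tree $T$. Its component $C_S$ has coordinate $z_S$, and the node $S$ has local equation $(z_{S^+}-\zeta_S)z_S^{-1}=q_S$. This fiber is a complete intersection, so the equations define a flat family near our point, which must be $\cC$. The sections extend into its smooth locus. We obtain a morphism $[Z_E/\bT_E]\to\fM$ with the stated properties.

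Both stacks are locally of finite presentation, so it suffices to prove an equivalence over a strictly henselian local ring $(O,\mathfrak m)$. Let $C\in\fM(O)$ have closed fiber with tree $T$. For $S\in V(T)$, a section through a smooth point of $C_S$ gives a line bundle $M_S$ of degree $1$ on $C_S$ and $0$ on the other components. It is unique up to isomorphism, as $H^1(\cO)=0$. By cohomology and base change it is generated by a free module of sections of rank $2$. It therefore defines $z_S\colon C\to\bP^1_O$ with $z_S(p_\infty)=\infty$ and $z_S(p_{\min S})=0$, uniquely up to $O^\times$.

The map $H^0(M_{S^+})\otimes H^0(M_S)\to H^0(M_{S^+}\otimes M_S)$, between free modules of ranks $4$ and $3$, is surjective on the closed fiber. So $z_{S^+}$ and $z_S$ satisfy one relation of bidegree $(1,1)$, up to a unit. The relation holds at $(\infty,\infty)$ and reduces to $z_{S^+}=\text{const}$ on $\bA^2$. Thus it has the form \eqref{E:plumbing}, with $q_S\in\mathfrak m$. Put $y_{ij}=z_A(p_j)-z_A(p_i)$ for $A=\overline{ij}$. These elements satisfy \eqref{E:path} and are units for split pairs, so they define a point of $Z_T(O)$. The map $C\to\cC_O$ is an isomorphism, because it is one on the closed fiber. Curves equipped with coordinates $z_S$ therefore correspond to points of $Z_T(O)$ with $q_S\in\mathfrak m$ for all $S\in T$. Finally, the weights of the $z_S$ form a basis of the characters of the torus acting on $Z_T$. So changing the coordinates is exactly the torus action.
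\end{proof}

For $A\in\cS$ consider on $\cC$ the relative $k$-differential
\begin{equation}\label{E:eta}
\eta_A=\prod_{A\subset S\in\cS^-}q_S^{-\kappa_S}\cdot\prod_i(z-p_i)^{m_i}(dz)^k=\prod_i\Bigl(\frac{z-p_i}{q^{v(A\cup\{i\})}}\Bigr)^{m_i}(dz_A)^k .
\end{equation}
On $C_{\overline A}$, the $i$th bracket is a nonzero constant if $i\notin\overline A$, and is linear in $z_A$ otherwise. So $\eta_A$ restricts to a nonzero differential on $C_{\overline A}$. Each marking $p_i$ on this component contributes $m_i$ to its divisor. It has order $\kappa_S-k$ at the node leading to a child $S$, and order $-\kappa_{\overline A}-k$ at $z_A=\infty$. We call this the \emph{prescribed divisor}. The span of $\eta_A$ descends to a line bundle $N_A$ on $\fM$, and
\begin{equation}\label{E:NA}
N_A=N_{[n]}\otimes\cO\Bigl(\sum_{A\subset S\in\cS^-}\kappa_S\delta_S\Bigr).
\end{equation}

\subsection{Constructing the space}
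We encode the level parameters by line bundles with sections, as in Cox's description of toric varieties \cite{Cox}.

\begin{defn}\label{D:multiscaled}
A \emph{multiscaled line of signature $\mu$} over a scheme $U$ consists of
\begin{enumerate}
\item a curve $C\in\fM(U)$;
\item for each ray $\gamma$, a line bundle $\cL_\gamma$ with a section $x_\gamma$, such that at each point of $U$ the rays with $x_\gamma=0$ form a cone $\sigma$;
\item for each $S\in\cS^-$, an isomorphism $\bigotimes_\gamma\cL_\gamma^{l_S(\gamma)}\cong\cO(\delta_S)|_U$ taking $x^{l_S}$ to $q_S$; and
\item a trivialization $c$ of $N_{[n]}|_U\otimes\bigotimes_\gamma\cL_\gamma^{h(\gamma)}$.
\end{enumerate}
It is \emph{stable} if $(\sigma,\pi)$ is stable at each point, where $\pi$ records which markings coincide. We write $\cA(\mu,\cK)$ for the stack of stable multiscaled lines in the level version, $\cA^c(\mu,\cK)$ for that in the connected version, and $\cA$ for either.
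\end{defn}

Where no $x_\gamma$ vanishes, this is a smooth marked curve with the differential $\omega=c/x^h$. We call this locus the \emph{interior}.

Let us unwind the definition at a geometric point, after trivializing the $\cL_\gamma$. By (3), $T(C)=T(\sigma)$, and each node $S$ carries a nonzero element $\varsigma_S$ of the tensor product of the two tangent lines. By (4) and \eqref{E:NA}, each component carries a nonzero differential $\omega_S$ with the prescribed divisor. Suppose that, in local coordinates $u,u'$ at the node $S$, the leading terms of $\omega_{S^+}$ and $\omega_S$ are $\alpha u^{\kappa_S}(du/u)^k$ and $\alpha'(u')^{-\kappa_S}(-du'/u')^k$. By \eqref{E:plumbing} and \eqref{E:eta}, the only constraint is
\[
\varsigma_S^{\kappa_S}=(\alpha'/\alpha)\,(\partial_u\otimes\partial_{u'})^{\kappa_S}.
\]
This says that $\varsigma_S$ is a prong-matching if $\kappa_S\ne0$, and that the residues match if $\kappa_S=0$. Changing the trivializations by $s\in\bG_m^\sigma$ multiplies $\omega_S$ by $s^{\beta(S)}$ and $\varsigma_S$ by $s^{-l_S}$. In the level version, the differentials are thus rescaled level by level, except on level zero.

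\begin{thm}\label{T:space}
$\cA$ is the open substack of $\fX_R$ consisting of the points of stable type. It is smooth over $\bZ$ of relative dimension $n-1$, and the complement of the interior is the simple normal crossings divisor $\bigcup_{\gamma\in R}D_\gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{L:open}, stability is an open condition, and it forces $x_\gamma$ to trivialize $\cL_\gamma$ for $\gamma\notin R$. Trivialize the remaining $\cL_\gamma$ and the line bundle on $\fM$ of weight $\psi$. These choices form a $\bT_R$-torsor. Through (3) they trivialize the $\bT_E$-torsor of Proposition \ref{P:curves}. What remains is a unit $c$ and a point of $Z_E\times_{\bA^E}\bA^R$, where $q_S=x^{l_S}$. By Lemma \ref{L:coords}(1) this fiber product is $Z_R$. The weights agree with Construction \ref{C:cox}, because $\eta_{[n]}$ has weight $\kappa_{[n]}\psi$. The other claims follow from Lemma \ref{L:coords}.
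\end{proof}

Properness will follow from the blowup description.

\subsection{Two special cases}\label{SS:special}
Suppose first that $\mu$ is positive and $\cK=\cS$, and write $\cA(\mu)=\cA(\mu,\cS)$. Condition (S1) excludes all negative layers. In a positive layer $\gamma$, the end of an edge that lies in $J_\gamma$ is always the parent, so the members of $T(\gamma)$ are pairwise disjoint. Therefore $R$ consists of the vectors
\[
\gamma_\rho=d_\rho e_0+\sum_{B\in B(\rho)}\frac{d_\rho}{\kappa_B}\,e_B\qquad(\rho\in L_n^-),\qquad d_\rho=\lcm\{\kappa_B:B\in B(\rho)\},
\]
with $\gamma_\top=e_0$. The set $J_{\gamma_\rho}$ consists of the sets not contained in a block of $\rho$. These layers are connected and all contain $[n]$, so the two versions agree. The stable types are the pairs consisting of a chain in $L_n^-$ and a partition refining all its members.

If $k=1$ and $\mu=0$, then all $\kappa_S$ equal $1$ and prong-matchings are unique. The complex points of $\cA(0)$ are then those of $\cA_n$, with each terminal component that carries a single marking contracted. For a chain $\rho_1<\dots<\rho_\ell$, the coordinates $t_m$ and $z_{ij}$ of \cite[\S3.2]{Rob} are our $x_{\gamma_{\rho_m}}$ and $y_{ij}$. Here the torus is used to set equal to $1$ the other $x_\gamma$, the unit $c$, and one $y_{ij}$ on each nonterminal level. Hence $\cA(0)_\bC=\cA_n$.

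Now let $\mu$ be arbitrary, and define $\cB(\mu)$ to be the divisor $D_{e_0}\subset\cA(\mu,\cK)$. Let $R'$ be the set of rays other than $e_0$ that are compatible with $e_0$. It consists of the horizontal $e_S$ and one positive layer for each tree with two levels and no horizontal edge. On $\cB(\mu)$ every set is positive, so no markings coincide, and datum (4) merely eliminates $\cL_{e_0}$. Thus $\cB(\mu)$ is independent of $\cK$ and classifies data (1)--(3) over $\overline M_{0,n+1}$ for the rays in $R'$.

In other words, $\cB(\mu)$ is the logarithmic modification of $\overline M_{0,n+1}$ on which the heights are totally ordered, with one free parameter for each horizontal edge and each gap between levels. For $\kappa_S\neq0$ we have $q_S=\prod x_\gamma^{d_\gamma/|\kappa_S|}$, the product being over the gaps that $S$ crosses. In genus zero this is the stack $\bP(\mathbf{Rub})$ of \cite{MW}, described by its minimal log structure as in \cite[\S4]{CGHMS}. The global residue condition is empty in genus zero. So for $k=1$, \cite[Thm.~1.1]{CGHMS} identifies $\cB(\mu)$ with the smooth stack $\bP\Xi\overline\cM_{0,n+1}(m_1,\dots,m_n,-2-\sum_i m_i)$.

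\section{Comparison with weighted wonderful models}

Our conventions on weighted blowups are recalled in the appendix.

\subsection{The isomorphism for positive signatures}
If $\kappa_{[n]}>0$, let $\bP_\mu$ be the weighted projective stack in which the differences $p_j-p_i$ have weight $1$ and $t$ has weight $\kappa_{[n]}$. The locus $t\neq0$ parametrizes the differentials \eqref{E:omega}. Define $H_\rho\subset\bP_\mu$ by \eqref{E:Hrho}.

\begin{thm}\label{T:positive}
Let $\mu$ be positive. Starting from $\bP_\mu$, blow up the strict transforms of the $H_\rho$, for $\rho\in L_n^-$, in order of increasing dimension. Use the weight $d_\rho$ on the strict transform of $\{t=0\}$, and the weight $d_\rho/\kappa_B$ on that of $\{p_i=p_j\}$ for $i,j\in B\in B(\rho)$. Then all centers are smooth, and the result is isomorphic to $\cA(\mu)$. The divisor over $H_\rho$ is $D_{\gamma_\rho}$.
\end{thm}

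\begin{proof}
Identify $\rho$ with $\gamma_\rho$. Let $\cI\subset L_n\setminus\{\top\}$ be nonempty and closed under coarsening, and put $Q=(\cI\setminus\{\bot\})\cup\{\top\}$. Let $\cX_\cI\subset\fX_Q$ consist of the points whose type $(\sigma,\pi)$ satisfies the following conditions:
\begin{enumerate}
\item $\sigma$ is a chain, and $\pi$ refines every member of $\sigma\setminus\{\top\}$;
\item if $\top\in\sigma$, then $\pi\notin\cI$.
\end{enumerate}
Setting $c=1$ and $t=x_\top$ shows that $\cX_{\{\bot\}}=\bP_\mu$. By Theorem \ref{T:space} and \S\ref{SS:special}, $\cX_{L_n\setminus\{\top\}}=\cA(\mu)$.

Let $\rho\ne\top$ be minimal outside $\cI$. By Lemma \ref{L:coords}, the strict transforms of $\{t=0\}$, $\{p_i=p_j\}$ and $H_\rho$ in $\cX_\cI$ are the smooth substacks $\{x_\top=0\}$, $\{y_{ij}=0\}$ and $Z(\{\top\},\rho)$. A type occurring on the last one has $\top\in\sigma$ and $\pi\le\rho$. By (2) and minimality, $\pi=\rho$. So Lemma \ref{L:blowup} applies, and the new vector is $\gamma_\rho$. The blowup removes these types and adds the types $(\sigma'\cup\{\rho\},\pi')$ in which $\sigma'\setminus\{\top\}$ is a chain strictly below $\rho$, $\pi'\ge\rho$, and $\pi'\ne\rho$ if $\top\in\sigma'$. The result is $\cX_{\cI\cup\{\rho\}}$. The last center, $H_\top$, is a divisor with weight $1$, so blowing it up changes nothing.
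\end{proof}

For $k=1$ and $\mu=0$ all weights are $1$, and we recover $\cA_n\cong W_n$.

\subsection{The isomorphism for arbitrary signatures}
If $[n]\in\cK$, put $\cX_0=\bP_\mu$ and $D_{e_0}=\{t=0\}$. Otherwise let $\cX_0$ be the $\bP^1$-bundle $\bP(\cO\oplus\cO(\kappa_{[n]}))$ over $\bP^{n-2}$, with fiber coordinate $t$ and sections $D_{e_0}=\{t=0\}$ and $D_{-e_0}=\{t=\infty\}$. Let $\Delta_S$ be the diagonal where the points of $S$ coincide. We use the same names for strict transforms.

\begin{thm}\label{T:general}
For all $k$, $\mu$ and $\cK$, and in both versions, $\cA$ is obtained from $\cX_0$ as follows. For each $S\in\cS^-$, in the order of \textup{\S\ref{SS:leaf}}:
\begin{enumerate}
\item for each $\gamma\in G_S$ in turn, blow up $\Delta_S\cap D_\gamma$, with the weights $a$ on $\Delta_S$ and $b$ on $D_\gamma$ given by \eqref{E:weights}, and call the exceptional divisor $D_{\gamma^S}$;
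\item then, if $S\notin\cK$, blow up $\Delta_S$ with weight $1$, and call the exceptional divisor $D_{e_S}$.
\end{enumerate}
All centers are smooth over $\bZ$.
\end{thm}

\begin{proof}
Call a type $(\sigma,\pi)$ \emph{$\cF$-stable} if $\sigma$ is a cone in $R_\cF$ and (S2) holds for the blocks that belong to $\cF$. Let $\cX_\cF\subset\fX_{R_\cF}$ be the open substack with these types. For $\cF=\cS$ it is $\cA$, by Lemma \ref{L:open} and Theorem \ref{T:space}.

For $\cF=\{[n]\}$, set $c=1$. If $[n]\in\cK$, the only ray is $e_0$, and we remove the locus where $x_{e_0}$ and all $p_j-p_i$ vanish. Otherwise the rays are $\pm e_0$, and we remove the loci $x_{e_0}=x_{-e_0}=0$ and $p_1=\dots=p_n$. In both cases we obtain $\cX_0$.

It remains to show that the blowups attached to $S$ turn $\cX_\cF$ into $\cX_{\cF'}$. By Lemma \ref{L:coords}, at each stage $\Delta_S$ is defined by $y_{ij}=0$ for $i,j\in S$, and the centers are smooth. We follow an $\cF$-stable type $(\sigma,\pi)$ through the process, using the notation of Lemma \ref{L:leaf}.

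\smallskip
\textbf{Step 1: the unaffected types.} If $S$ is not contained in a block of $\pi$, the type meets no center. The same holds if $S\in\cK$ and $S$ is not positive, for then $r=0$. These are exactly the $\cF'$-stable types with $\sigma\subset R_\cF$. They include every type in which $S$ is strictly contained in a block $B$. Indeed, $B\in\cF$, so $B$ belongs to $\cK$ and is not positive, and the same follows for $S$.

\smallskip
\textbf{Step 2: the affected types.} In every other type $S$ is a block of $\pi$, so Lemma \ref{L:blowup} applies. Let $\pi'$ denote any partition obtained from $\pi$ by properly subdividing $S$. The first center in (1) that meets the type is $\Delta_S\cap D_{\gamma_1}$. Blowing it up replaces $(\sigma,\pi)$ by
\[
(\sigma_1\cup\{\gamma_1\},\pi'),\qquad(\sigma_1,\pi'),\qquad(\sigma_1,\pi).
\]
Only the last of these lies on $\Delta_S$. The next center to meet it is $\Delta_S\cap D_{\gamma_2}$, and so on. After (1), we have the types $(\sigma_j\cup\{\gamma_j\},\pi')$ and $(\sigma_j,\pi')$ for $1\le j\le r$, together with $(\sigma_r,\pi)$. If $S\notin\cK$, then (2) replaces the last one by the types $(\sigma_r\cup\{e_S\},\pi')$.

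\smallskip
\textbf{Step 3: comparison.} By Lemma \ref{L:leaf}, all types produced in Step 2 are $\cF'$-stable. Conversely, take an $\cF'$-stable type whose tree contains $S$. Its cone appears in \eqref{E:newcones} for some $\sigma$, and $S$ is a union of blocks of its partition. Merging these blocks gives a partition $\pi$ such that $(\sigma,\pi)$ is $\cF$-stable and affected. If $S$ was already a block, then (S2) forces $S\in\cK$ and forces the cone to be $\sigma_r$. So the type was produced in Step 2.
\end{proof}

\begin{thm}\label{T:multiscale}
\begin{enumerate}
\item For every $\mu$, the morphism $\cB(\mu)\to\overline M_{0,n+1}$ is a composition of weighted blowups of smooth boundary strata of codimension two, with the weights \eqref{E:weights}. There is one blowup for each tree with two levels, no horizontal edge, and at least two edges.
\item Suppose that the $\kappa_S$, for $S\in\cS^-$, are all positive or all negative. Then $\cB(\mu)$ is obtained from $\bP^{n-2}$ by blowing up the strict transforms of the $H_\rho$, for $\rho\ne\bot,\top$, in order of increasing dimension, with weights $d_\rho/|\kappa_B|$.
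\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $\cK=\varnothing$ and the level version. For $Q=R_\cF\cup\{e_A:A\in\cS\setminus\cF\}$, consider the open substack of $\fX_Q$ with types
\[
(\sigma\cup\{e_A:A\in T'\},\top).
\]
Here $\sigma\subset R_\cF$ is a cone, $T'\cap\cF=\varnothing$, and $T(\sigma)\cup T'$ is a tree. Its divisor $D_{e_0}$ is $\overline M_{0,n+1}$ for $\cF=\{[n]\}$, by Proposition \ref{P:curves}, and it is $\cB(\mu)$ for $\cF=\cS$.

Blow up $D_{e_S}\cap D_\gamma$ with weights $(a,b)$, for each $\gamma\in G_S$ in turn. By Lemma \ref{L:blowup}, the blowup for $\gamma_j$ replaces $\sigma_{j-1}\cup\{e_S\}$ by $\sigma_j\cup\{\gamma_j\}$, $\sigma_j$ and $\sigma_j\cup\{e_S\}$, and carries the other $e_A$ along. By Lemma \ref{L:leaf}, this passes from $\cF$ to $\cF'$.

Now restrict to $D_{e_0}$, using the last assertion of Lemma \ref{L:blowup}. If $\gamma$ is negative, the center misses $D_{e_0}$. If $\gamma=e_0$, the center is a divisor in $D_{e_0}$ and $a=1$, so nothing changes. In the remaining cases the center meets $D_{e_0}$ in codimension two. The corresponding $\gamma^S$ are the positive layers with at least two edges, each occurring once.

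(2) Section 2, Construction \ref{C:cox} and the proof of Theorem \ref{T:positive} use $\mu$ only through the function $\kappa\colon\cS\to\bZ$, and they apply to any such function. The stack $\cB$ does not depend on $\kappa_{[n]}$. It is also unchanged by $\kappa\mapsto-\kappa$, which reverses the levels and preserves the vectors $l(\gamma)$ and their compatibility. So we may assume $\kappa>0$, and restrict Theorem \ref{T:positive} to $\{t=0\}=\bP^{n-2}$.
\end{proof}

Part (2) covers the two families singled out in \cite{DRZ}, in which $p_\infty$ is the only pole or the only zero.

\subsection{Consequences of the isomorphism}

\begin{cor}\label{C:proper}
$\cA$ is proper over $\bZ$, with finite diagonalizable stabilizers and projective coarse space. In characteristic zero it is a Deligne--Mumford stack.
\end{cor}

\begin{proof}
The stabilizers are subgroups of a torus. The other properties hold for $\cX_0$ and are preserved by weighted blowups.
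\end{proof}

Let $Y_{ij}=\psi-\sum_\gamma v_\gamma(ij)X_\gamma$ be the weight of $y_{ij}$.

\begin{thm}\label{T:chow}
Over any field, $\CH^*(\cA)\cong\bZ[\psi,X_\gamma:\gamma\in R]/I$, where $X_\gamma=[D_\gamma]$ and $I$ is generated by
\begin{enumerate}
\item $\kappa_{[n]}\psi-\sum_\gamma h(\gamma)X_\gamma$;
\item $X_\gamma X_\nu$, for incompatible $\gamma$ and $\nu$;
\item $X_\gamma Y_{ij}$, whenever $T(\gamma)$ splits $\{i,j\}$ or $\beta_\gamma(ij)>0$; and
\item $\prod_{f\in F}Y_f$, for $F$ a spanning tree on a set in $\cS\setminus\cK$.
\end{enumerate}
Similarly, $\CH^*(\cB(\mu))$ is the quotient of $\bZ[\psi,X_\gamma:\gamma\in R']$ by the products \textup{(2)} and the linear forms $Y_{ij}$.
\end{thm}

\begin{proof}
Taking first Chern classes of characters gives a map $\phi\colon\bZ[\psi,X_\gamma]\to\CH^*(\cA)$. It kills $I$, since $c$ is a unit and the functions corresponding to each product in (2)--(4) have no common zero. We construct an inverse.

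For $\sigma\subset R$ and $\pi\in L_n$, choose a forest $F$ whose components are the blocks of $\pi$. Put
\[
m(\sigma,\pi)=\prod_{\gamma\in\sigma}X_\gamma\prod_{f\in F}Y_f\pmod I .
\]
If $T(\gamma)$ does not split $\{i,j\}$, then $v_\gamma(ij')=v_\gamma(jj')$ for every third index $j'$. So $Y_{ij}(Y_{ij'}-Y_{jj'})\in I$ by (3). Repeated use of this relation turns any spanning tree of a block into the star at its least element. Hence $m(\sigma,\pi)$ is independent of $F$. By (2)--(4), it vanishes unless $(\sigma,\pi)$ is a stable type.

Write $\cA=[Z/\bT_R]$ as in Theorem \ref{T:space}. Fix a degree $p$ and an integer $N>p$. For each basis character of $\bT_R$ take $N$ auxiliary variables of that weight, and form the quasi-projective scheme
\[
M=\Bigl(Z\times\prod(\bA^N\setminus0)\Bigr)\big/\bT_R .
\]
Then $\CH^p(\cA)=\CH^p(M)$ \cite{EG}. Stratify $M$ by the type $(\sigma,\pi)$ and the set $\Omega$ of vanishing auxiliary variables. Normalize one nonzero auxiliary variable of each weight to $1$. By Lemma \ref{L:coords}(4), each stratum is then an arrangement complement. Its units are constants times Laurent monomials of weight zero in $c$ and the nonvanishing $x_\gamma$, $y_{ij}$ and auxiliary variables.

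Send the closure of the stratum $(\sigma,\pi,\Omega)$ to $m(\sigma,\pi)$ times the product of the weights of the variables in $\Omega$. By Lemma \ref{L:coords}(3), $\phi$ takes this element to the class of the closure. So $\phi$ is surjective by Lemma \ref{L:strata}. On a closed stratum, the divisor of a variable other than $c$ that does not vanish identically is either empty or the reduced closure of one stratum. In both cases it is sent to the image of the original stratum times the weight of that variable. Therefore the divisor of a monomial of weight zero is sent to a multiple of the weight of $c$, which vanishes by (1). By Lemma \ref{L:strata}, our assignment descends to $\CH^p(M)$. Every monomial of degree $p$ in $\psi$ and the $X_\gamma$ is represented by a stratum $(\varnothing,\top,\Omega)$, so the assignment is inverse to $\phi$.

The stack $\cB(\mu)$ is the open substack of $[Z_{R'}/\bT_{R'}]$ with types $(\sigma,\top)$ for cones $\sigma$. The same proof applies to it, without the variable $c$.
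\end{proof}

For positive $\mu$ and $\cK=\cS$, the relations are $\kappa_{[n]}\psi=\sum_\rho d_\rho X_\rho$, the products $X_\rho X_\pi$ for incomparable partitions, and the products $X_\rho Y_{ij}$ for $i,j$ in different blocks of $\rho$. When all $\kappa_S$ equal $1$, this is the augmented Chow ring of the braid matroid, as in \cite{Rob}.

\subsection{Limits of the blowup description}

\begin{rem}\label{R:nonlinear}
Suppose that $S\subsetneq S'$ in $\cS^-$ and $\kappa_S\kappa_{S'}<0$. Then $\{S'\}$ and $\{S,S'\}$ are both trees with two levels. The corresponding divisors of $\cB(\mu)$ have the same image $\Delta_{S'}$ in $\bP^{n-2}$. So $\cB(\mu)\to\bP^{n-2}$ is not a sequence of weighted blowups of strict transforms of distinct irreducible subvarieties. For $n\ge4$ the poset $\cS^-$ is connected. If no $\kappa_S$ vanishes, the sign hypothesis in Theorem \ref{T:multiscale}(2) is therefore necessary.
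\end{rem}

In positive genus a stratum of differentials has positive codimension in $\overline\cM_{g,n}$. The analogue of Theorem \ref{T:multiscale}(1) would realize the multi-scale space as its strict transform under weighted blowups of boundary strata. This is false in general.

\begin{prop}\label{P:genusone}
Over $\bC$, let $\cX\to\overline\cM_{1,3}$ be a composition of weighted blowups of smooth boundary strata, with weights attached to the local branches of the boundary. Then the forgetful map $\bP\Xi\overline\cM_{1,3}(1,4,-5)\to\overline\cM_{1,3}$ does not lift, on coarse spaces, to an injective morphism to $\cX$.
\end{prop}

\begin{proof}
Let $C$ be the cycle of three rational curves $C_i\ni p_i$, and let $(l_{13},l_{12},l_{23})$ be the lengths of its nodes. For $j=1,\dots,4$ there is a multi-scale differential $\omega^{(j)}$ on $C$ with enhancements $(j,j-1,5-j)$ and with $C_3$ on top. The component $C_1$ is above $C_2$ for $j\ge2$, and level with it for $j=1$. The global residue condition is empty, because $C_3$ contains the pole. Near $\omega^{(j)}$ the node parameters are units times monomials in the boundary coordinates \cite{BCGGM}. Their exponent vectors span
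\[
\tau_j=\{l\in\bR^3_{\ge0}:j\,l_{13}+(j-1)\,l_{12}=(5-j)\,l_{23}\}.
\]
Near $C$, the blowups are given by successive stellar subdivisions of $\bR^3_{\ge0}$. Suppose that an injective lift exists. At every stage $\omega^{(j)}$ maps into some affine toric chart, so $\tau_j$ lies in a single cone.

The cone $\tau_1$ is spanned by $(4,0,1)$ and $(0,1,0)$. As long as the face $l_{12}=0$ has not been subdivided, the cone containing $\tau_1$ must therefore be the whole octant. If this remained so to the end, the four points $\omega^{(j)}$ would have the same image. So some first blowup subdivides this face.

Its center is the strict transform of the stratum of curves with two components meeting in two nodes, with $p_3$ on one component and $p_1,p_2$ on the other. Monodromy exchanges the two nodes, because the space $M_{0,4}$ of such curves with ordered nodes is connected. The new ray is therefore spanned by $(1,0,1)$, and the octant is cut along the wall $l_{13}=l_{23}$. But $\tau_2$ is spanned by $(3,0,2)$ and $(0,3,1)$, which lie on opposite sides of this wall. This is a contradiction.
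\end{proof}

\section{Multiscaled lines as a resolution of singularities}

\subsection{Scaled lines}
Let $\overline N_A\to\fM$ be the $\bP^1$-bundle obtained by adding a section at infinity to $N_A$. On a smooth curve all the $N_A$ coincide, so a nonzero differential of signature $\mu$ gives a point of the fiber product $\prod_{A\in\cS}\overline N_A$. Let $\widehat\cP$ be the closure of the locus of these points. We call its objects \emph{scaled lines}. On the chart $Z_T$ of Proposition \ref{P:curves}, write a point of $\overline N_A$ as $w_A\eta_A$ with $w_A\in\bP^1$.

\begin{lem}\label{L:scaled}
The stack $\widehat\cP$ is integral and a flat local complete intersection over $\bZ$. Over $Z_T$ it is defined by
\begin{equation}\label{E:scaled}
w_A=w_{\overline A}\quad(A\in\cS),\qquad w_S=q_S^{\kappa_S}\,w_{S^+}\quad(S\in T),
\end{equation}
where the equations are cleared of denominators and homogenized.
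\end{lem}

\begin{proof}
The equations hold on smooth curves by \eqref{E:eta}. The first group eliminates variables, leaving $|T|$ equations in $Z_T\times(\bP^1)^{V(T)}$. So in each fiber over $\bZ$, every component of the solution scheme has dimension at least $\dim Z_T+1$.

Consider a curve with tree $T'\ne\varnothing$; such curves have codimension $|T'|$. Along a horizontal node the two values of $w$ determine each other. Along any other node, either the higher end has $w=\infty$ or the lower end has $w=0$. Hence the solutions form a finite union of tori. The dimension of each torus is the number of connected components of the set of vertices with $w\ne0,\infty$, which is at most $|T'|$. So no component of a fiber lies over the singular curves. The solution scheme is therefore a flat complete intersection with a dense integral open subset. It is integral, and it equals the closure.
\end{proof}

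A geometric point of $\widehat\cP$ is thus a curve each of whose components carries a differential with the prescribed divisor, or $0$, or $\infty$, subject to the rules in this proof. Call $A$ \emph{positive} if $w_A=\infty$ and \emph{negative} if $w_A=0$. With this convention, conditions (S1) and (S2) make sense for scaled lines. They are open: (S1) removes $\delta_S\cap\{w_S=0\}$ for $S\in\cK$, where $\delta_{[n]}$ means all of $\fM$, and (S2) removes the loci where a set $B$ collides and either $B\notin\cK$ or $w_B=\infty$.

\begin{defn}
Let $\overline\cP(\mu,\cK)\subset\widehat\cP$ be the open substack where (S1) and (S2) hold.
\end{defn}

\subsection{The resolution}
To a multiscaled line we attach the scaled line $w_A=c\,x^{-\beta(A)}$. This is a morphism to $\bP^1$, because no set is both positive and negative for a cone. It lands in $\widehat\cP$, because the interior is schematically dense. It keeps the differentials of height zero, replaces the others by $\infty$ or $0$, and forgets the levels and prong-matchings. Since it preserves signs, it restricts to a morphism $\xi\colon\cA\to\overline\cP(\mu,\cK)$.

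\begin{thm}\label{T:resolution}
For all $k$, $\mu$ and $\cK$, the following hold.
\begin{enumerate}
\item $\overline\cP(\mu,\cK)$ is proper over $\bZ$. The morphism $\xi$ is proper, surjective, and an isomorphism over the interior.
\item Over any field, $\xi(D_\gamma)$ has codimension $1$ if $\gamma$ is horizontal. If $\gamma$ is a layer, its codimension is the number of connected components of $J_\gamma\cap V(T(\gamma))$.
\item The morphism $\cA^c(\mu,\cK)\to\overline\cP(\mu,\cK)$ is small. The morphism $\cA(\mu,\cK)\to\overline\cP(\mu,\cK)$ is small exactly when all layers in $R$ are connected, as is the case for positive $\mu$ and $\cK=\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\widehat\cA$ be the stack of all multiscaled lines, stable or not. Over $Z_T$ the bundles $\cO(\delta_S)$ and $N_{[n]}$ are trivial, and only the $x_\gamma$ with $\gamma\in\Theta_T$ can vanish. So data (2)--(4) of Definition \ref{D:multiscaled} describe the pullback, along $(q_S)\colon Z_T\to\bA^T$, of the toric stack \cite{BCS} of our fan on $\Theta_T$. By Lemma \ref{L:fan} this fan is simplicial, and its support is the whole preimage of $\bR^T_{\ge0}$. Hence $\widehat\cA\to\fM$ is proper, and so is $\widehat\cA\to\widehat\cP$. The preimage of $\overline\cP=\overline\cP(\mu,\cK)$ is $\cA$, so $\xi$ is proper. It is an isomorphism over the interior, which is dense, so it is surjective.

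By Corollary \ref{C:proper}, it follows that $\overline\cP$ is universally closed over $\bZ$. The composite $\cA\to\cA\times\cA\to\overline\cP\times\overline\cP$ is proper, and it factors through the surjection $\xi$. So the diagonal of $\overline\cP$ is universally closed. It is also affine and of finite type, since $\overline\cP$ is a torus quotient of a separated scheme. Hence it is finite.

(2) Let $\gamma$ be a layer, $T=T(\gamma)$, and $s=|J_\gamma\cap V(T)|$. Every edge has exactly one end in $J_\gamma$, so $s$ is the number of components in question. Curves with tree $T$ form a stack of dimension $n-2-|T|$. The differentials on the $|T|+1-s$ components of height zero can be chosen freely, since prong-matchings exist over an algebraically closed field. Thus $\dim\xi(D_\gamma)=n-1-s$. For a horizontal ray, the curve has $n-3$ moduli and the differential has one.

(3) This follows from (2) and \S\ref{SS:special}.
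\end{proof}

\begin{rem}
Let $k=1$, $\mu=0$ and $\cK=\cS$, and work over $\bC$. Then $\overline\cP$ has trivial stabilizers. The equations $1/w_{S^+}=q_S/w_S$ show that it is smooth in codimension one, so it is normal by Lemma \ref{L:scaled}. The variety $\overline P_n$ is also normal \cite[\S2.1]{Zah}, and our $\xi$ has the same fibers as the morphism $\cA_n\to\overline P_n$ of \cite[\S5]{Rob}. So $\overline\cP\cong\overline P_n$, and Theorem \ref{T:resolution} extends the second main result of \cite{Rob}. For $\cK=\varnothing$ one obtains instead the scaled lines with distinct markings, whose small resolution was constructed in \cite[Thm.~1.3]{Zah}.
\end{rem}

\appendix
\section{Lemmas on blowups and Chow groups}

Let $Z$ be a smooth scheme and $Z'\subset Z$ a smooth closed subscheme. A \emph{weighting} of $Z'$ is a sequence of ideals $I_d$ which is locally of the following form. There are functions $f_1,\dots,f_s$ cutting out $Z'$ transversally, with positive integer weights $a_1,\dots,a_s$, and $I_d$ is generated by the monomials in the $f_i$ of weight at least $d$. The \emph{extended Rees algebra} is $\bigoplus_{d\in\bZ}I_du^{-d}$, where $I_d=\cO_Z$ for $d\le0$. Locally it equals
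\[
\cO_Z[u,f_1',\dots,f_s']/(f_i-u^{a_i}f_i').
\]
The \emph{weighted blowup} is the stack quotient by $\bG_m$ of its spectrum, with the locus $f_1'=\dots=f_s'=0$ removed \cite{QR}. Equivalently, it is the stack-theoretic Proj of $\bigoplus_{d\ge0}I_d$, so it is proper over $Z$. For weightings invariant under a group, the construction descends to the quotient stack.

\begin{lem}\label{L:blowup}
Let $\cX\subset\fX_Q$ be an open substack consisting of all points with types in a given list. Let $(\tau,\rho)\ne(\varnothing,\top)$ be a type with $\tau\subset Q$ and $\rho\ne\bot$. Assume that every type $(\sigma,\pi)$ occurring on $\cX\cap Z(\tau,\rho)$ satisfies $B(\rho)\subset B(\pi)$. Choose positive integers $a_B$ and $b_\gamma$ such that
\[
\nu=\sum_{B\in B(\rho)}a_Be_B+\sum_{\gamma\in\tau}b_\gamma\gamma
\]
is not in $Q$. Give $y_{ij}$ the weight $a_B$ for $i,j\in B\in B(\rho)$, and give $x_\gamma$ the weight $b_\gamma$ for $\gamma\in\tau$.

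This defines a weighting of $\cX\cap Z(\tau,\rho)$. The weighted blowup is the open substack of $\fX_{Q\cup\{\nu\}}$ whose list of types is obtained as follows. Keep the types not on the center. Replace each type $(\sigma,\pi)$ on the center by all $(\sigma'\cup\{\nu\},\pi')$ such that
\begin{enumerate}
\item $\sigma\setminus\tau\subset\sigma'\subset\sigma$;
\item $\pi'$ is obtained from $\pi$ by subdividing some, possibly none, of the blocks in $B(\rho)$; and
\item $(\sigma',\pi')\ne(\sigma,\pi)$.
\end{enumerate}
The exceptional divisor is $D_\nu$. For $\gamma\in Q$, the new $D_\gamma$ is the weighted blowup of the old $D_\gamma$ along its intersection with the center, with the same weights on the equations other than $x_\gamma$.
\end{lem}

\begin{proof}
At a point of the center of type $(\sigma,\pi)$, choose a basis $F$ adapted to $T(\sigma)\cup B(\pi)$. By Lemma \ref{L:coords}, the center is cut out by the coordinates $x_\gamma$ for $\gamma\in\tau$ and $y_f$ for $f\in F$ inside a block of $\rho$. By \eqref{E:path}, each other $y_{ij}$ with $i,j\in B\in B(\rho)$ is a linear combination of the $y_f$ with $f\subset B$. So we have a weighting.

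Put $x_\gamma'=u^{-b_\gamma}x_\gamma$ and $y_{ij}'=u^{-a_B}y_{ij}$, with exponent zero for the variables that were given no weight. The extended Rees algebra is obtained by restriction from the subring of $\Lambda_Q[u^{\pm1}]$ generated by $u$, the $x'_\gamma$ and the $y'_{ij}$. By the definition of $\nu$,
\[
y'_{ij}=(p_j-p_i)\big/\bigl((x')^{v(ij)}u^{v_\nu(ij)}\bigr).
\]
So this subring is $\Lambda_{Q\cup\{\nu\}}$, with $x_\nu=u$. The weights of $x'_\gamma$, $u$ and $p_j-p_i$ identify $\bT_Q\times\bG_m$ with $\bT_{Q\cup\{\nu\}}$. The weight of $c$ is the correct one, because $h(\nu)=\sum_\gamma b_\gamma h(\gamma)$.

A point with $u\ne0$ has the same type as its image, and it is removed exactly when the image is on the center. Points with $u=0$ lie over the center. Over a point of type $(\sigma,\pi)$, the primed coordinates of positive weight take arbitrary values, not all zero. This gives (1)--(3). Such points lie in $Z_{Q\cup\{\nu\}}$, because their tree $T(\sigma)\cup B(\rho)$ splits no block of $\pi$; here we use $B(\rho)\subset B(\pi)$. Conversely, any point of $Z_{Q\cup\{\nu\}}$ with one of these types maps to a point of type $(\sigma,\pi)$, so it lies in the blowup. The last assertions follow by setting $u=0$ or $x'_\gamma=0$ in the local presentation.
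\end{proof}

The next lemma is a form of Totaro's method for linear varieties \cite{Tot}; a similar argument is used in \cite{PRSS}.

\begin{lem}\label{L:strata}
Let $M$ be a quasi-projective scheme over a field, with a finite stratification by complements of hyperplane arrangements. Then $\CH_*(M)$ is the free abelian group on the closures of the strata, modulo the divisors of the units on the strata.
\end{lem}

\begin{proof}
We use homotopy invariance and localization for higher Chow groups \cite{Bloch}. If $U$ is an arrangement complement, then $\CH^p(U)=0$ for $p>0$, $\CH^0(U,1)=0$ and $\CH^1(U,1)=\cO(U)^\times$. Moreover $\CH^p(U,1)=0$ for $p\ge2$. Indeed, this holds for affine space. If $U$ is obtained from an arrangement complement $U'$ by removing a hyperplane section $U''$, it follows by induction from the exact sequence
\[
\CH^p(U',1)\to\CH^p(U,1)\to\CH^{p-1}(U'')=0 .
\]
For an open stratum $U\subset M$, localization therefore gives an exact sequence
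\[
\cO(U)^\times\xrightarrow{\ \mathrm{div}\ }\CH_*(M\setminus U)\to\CH_*(M)\to\bZ\to0 .
\]
The lemma follows by induction on the number of strata.
\end{proof}

\end{document}
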